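\documentclass[reprint,aps,prl,nolongbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Critical exponents of the Anderson transition to first order in $1/d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the first correction in $1/d$ to the localization-length exponent of the Anderson model on the $d$-dimensional cubic lattice. The result is $1/\nu=2-48/(\pi^2d)$, or $\nu=1/2+12/(\pi^2d)$. Starting from an exact sum over paths, we find that at large $d$ the loops of the lattice impose a logarithmic bound on the resonances along a path. The $1/d$ correction depends on a single property of this bound, which is fixed by a sum rule. The same calculation gives the fractal dimension of the dominant paths and an infinite family of irrelevant exponents. The coefficient $48/\pi^2\simeq4.86$ involves no fitted parameter, and is to be compared with the value $4.75$ extracted from published numerics. The derivation is an asymptotic renormalization group calculation based on two explicitly stated assumptions.
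\end{abstract}

\maketitle

The scaling theory of localization predicts that a particle in a random potential undergoes a continuous transition in any dimension $d>2$~\cite{Anderson,AALR,EM}. At this transition the localization length diverges as $\xi\sim|W-W_c|^{-\nu}$, where $W$ is the strength of disorder. The only systematic expansion available for $\nu$ has been the one in $d-2$~\cite{Hikami}, which fails already at $d=3$.

Numerical work suggests that $d=\infty$ is a better starting point~\cite{US,TBT,Mard}. The natural mean-field theory is the Bethe lattice~\cite{AAT}, which points to $\nu=1/2$. However, its critical behavior is not expected to survive in any finite dimension~\cite{MF}, and the first loop correction to it diverges exponentially at the transition~\cite{Baroni}. An expansion around $d=\infty$ has therefore been missing.

Altshuler \emph{et al.}~\cite{AKSSV} followed the $\beta$-function of the fractal dimension $D$ from $d=2$ to $d=6$ and connected it to the flow on random regular graphs~\cite{VAKS}. They took $\nu\to1/2$ as a plausible hypothesis. They also asked why the semiclassical formula $\nu=1/2+1/(d-2)$~\cite{GG} works so well, although its derivation is flawed. The closest work to ours is that of Scardicchio and Vanoni~\cite{SV}, who write phenomenological flow equations at order $1/d$ and fix two coefficients from the numerical exponents. They leave open the calculation of $\nu_1$ in $\nu=1/2+\nu_1/d+\dots$.

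In this paper we calculate this coefficient. With $\nu$ defined in the thermodynamic limit at fixed $d$, we obtain
\begin{equation}\label{main}
\frac1\nu=2-\frac{48}{\pi^2d}+o\!\left(\frac1d\right),\qquad \nu_1=\frac{12}{\pi^2}\simeq1.216 .
\end{equation}

We first rewrite the Green's function exactly, in variables that isolate the effect of loops. At large $d$ this gives a polymer coupled to a constrained random tree. We then derive a sum rule for the tree and use it in the renormalization group (RG) equations of the polymer. The argument is not a mathematical proof. Besides the usual expansion in a large parameter, it uses two assumptions, marked (I) and (II) below: competing paths become independent as $d\to\infty$, and the tree ensemble has a universal scaling limit. We give evidence for each where it is introduced.

\section*{The Anderson model as a sum over paths}

\subsection*{An exact representation}

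We consider the Hamiltonian
\begin{equation}
H=-\sum_{\langle x,y\rangle}\big(|x\rangle\langle y|+|y\rangle\langle x|\big)+\sum_x\epsilon_x|x\rangle\langle x|
\end{equation}
in a large box of $\mathbb Z^d$. The $\epsilon_x$ are independent, with density $\rho$ uniform on $[-W/2,W/2]$. We work at the band center and study the average of $|G|$, where $G=\langle0|H^{-1}|x\rangle$. Since the transition has a single relevant parameter, the decay length of this average diverges with the exponent $\nu$. The logarithmic divergence due to the poles of $G$ is understood to be cut off at $|G|\sim1$. This will act only as a boundary condition on the paths.

Cramer's rule expresses $G$ as a sum over self-avoiding paths $\gamma=(x_1,\dots,x_N)$ from $0$ to $x$~\cite{Feenberg,Anderson}:
\begin{equation}
G=\sum_\gamma A_\gamma,\qquad A_\gamma=\frac{\det H_{\setminus\gamma}}{\det H},
\end{equation}
where the sites of $\gamma$ are removed in $H_{\setminus\gamma}$. Multiplying by the sign of $G$ gives the identity
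\begin{equation}\label{sign}
|G|=\sum_\gamma|A_\gamma|\,\sgn(G/A_\gamma).
\end{equation}

Fix $\gamma$ and eliminate all the other sites. One is left with the symmetric $N\times N$ matrix
\begin{equation}
M_{mn}=\epsilon_m\delta_{mn}-\delta_{|m-n|,1}-\Sigma_{mn},
\end{equation}
for which $A_\gamma=1/\det M$ and $G=(M^{-1})_{1N}$. The self-energy $\Sigma$ does not depend on the energies $\epsilon_m$ on the path. We call its off-diagonal elements \emph{links}. They describe the other ways of going from $x_m$ to $x_n$, and they vanish on a lattice without loops.

Let $u_m$ be the determinant of $M$ restricted to the first $m-1$ sites, with $u_1=1$, and define
\begin{equation}\label{vars}
q_m=\frac{u_{m+1}}{u_m},\quad h_m=\ln|u_m|,\quad
w_{jlm}=\Sigma_{jm}\frac{u_ju_m}{u_lu_{l+1}},
\end{equation}
where $j\le l<m$. Gaussian elimination (see the Supplemental Material) gives $G/A_\gamma=C_{N1}$, where $C_{ii}=1$, $C_{mi}=0$ for $m<i$, and for $m>i$
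\begin{equation}\label{rec}
C_{mi}=C_{m-1,i}+\sum_{j\le l<m}w_{jlm}\,C_{li}\,C_{lj}.
\end{equation}
It also gives
\begin{align}
\epsilon_m&=\Sigma_{mm}+q_m+B_m/q_{m-1},\label{eps}\\
B_m&=C_{m,m-1}+\sum_{j<m}w_{j,m-1,m}\,C_{mj},\nonumber
\end{align}
with the last term of Eq.~(\ref{eps}) absent for $m=1$.

The difference $q_m-\epsilon_m$ depends only on $\Sigma$ and on the earlier energies, so the map $\epsilon\to q$ has unit Jacobian. Since $\det M=\prod_mq_m$, Eq.~(\ref{sign}) becomes
\begin{equation}\label{exact}
\langle|G|\rangle=\sum_\gamma\Big\langle\int\prod_{m=1}^N\frac{dq_m}{|q_m|}\,\rho(\epsilon_m)\;\sgn C_{N1}\Big\rangle_\Sigma .
\end{equation}
This holds in any dimension. Its useful feature is that the links enter only through the combinations $w_{jlm}$.

\subsection*{The weight of a path without links}

If all the $w$ are neglected, then $C_{N1}=B_m=1$ and the weight in Eq.~(\ref{exact}) is
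\begin{equation}\label{bethe}
\prod_m\frac{dq_m}{|q_m|}\;\bar\rho\Big(q_m+\frac1{q_{m-1}}\Big).
\end{equation}
Here $\bar\rho$ is the density of $\epsilon_m-\Sigma_{mm}$. Like the average density of states, it is smooth across the transition. Correlations between distant $\Sigma_{mm}$ decay with a power of order $d$ of the distance. For a walk in high dimension they are irrelevant, as is self-avoidance.

Equation~(\ref{bethe}) is the Bethe-lattice kernel of Ref.~\cite{AAT} at its symmetric point. It is invariant under reversal of the path combined with $q\to1/q$. Hence $h_m$ is a random walk without drift.

The position $x_m$ is a second random walk, independent of $h_m$ as long as links are neglected. On large scales its weight is $\exp(-\int\mathcal L\,dn)$, with
\begin{equation}\label{lag}
\mathcal L(v)=\frac d2\Big[v^2+\sum_{s=0,2,4,\dots}g_sY_s(v)\Big],\qquad v=\frac{dx}{dn}.
\end{equation}
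We have included small perturbations in which $Y_s$ is a homogeneous harmonic polynomial of degree $s$, with $Y_0=1$. The coupling $g_0\propto W-W_c$ measures the exponential decay of the total weight with the length of the path. The coupling $g_2$ describes anisotropic hopping, and $g_4$ the cubic anisotropy of the lattice.

\section*{Loops in high dimensions}

\subsection*{Size of the links}

A link between points at separation $x$ is itself a sum over paths. The weight of these paths contains the spatial factor
\begin{equation}
P(x)=\sum_N\Big(\frac d{2\pi N}\Big)^{d/2}e^{-N\mathcal L(x/N)}\equiv e^{-dV(x)/2}.
\end{equation}
Fluctuations around the straight line do not affect the terms linear in $g_s$, because $Y_s$ is harmonic. At large $d$ the sum is dominated by $N=x^2$. To first order in $g_s$,
\begin{equation}\label{V}
V(x)=\ln x^2+\sum_sg_s|x|^{2-2s}\,Y_s(x)+\text{const}.
\end{equation}
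The integral over $h$ contributes a factor exponential in $N$, which is already included in $g_0$. What remains of it is a power of $N$ with an exponent of order one, negligible compared with $d/2$.

The weight of a path includes the modulus of its amplitude. The mean \emph{number} of paths with amplitude $e^{-t}$ is therefore $e^{t-dV/2}dt$, to exponential accuracy in $d$. We now make our first assumption.

\emph{(I) For $d\to\infty$ the paths contributing to a link can be treated as independent, with random signs that are independent for well-separated links.}

This is natural because the resonant sites on such a path can be chosen in a number of ways that is exponential in $d$. Under (I) the strongest path has $t=dV/2+O(1)$. The weaker ones contribute $\int_{dV/2}^\infty e^{t-dV/2}e^{-2t}dt=e^{-dV}$ to the variance of the sum, which is of the same order. Thus
\begin{equation}\label{link}
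\ln|\Sigma_{mn}|\simeq-\frac d2V_{mn},\qquad V_{mn}=V(x_m-x_n).
\end{equation}

At criticality Eq.~(\ref{link}) gives $|\Sigma|\sim|x|^{-d}$, the marginal decay of resonance counting~\cite{Anderson,Levitov}. This can be checked without using (I). The symmetry of the multifractal spectrum implies that the typical critical Green's function decays as $|x|^{-d(1-D_c)}$, where $D_c$ is the critical fractal dimension~\cite{MFME,EM}. Earlier studies indicate that $D_c\to0$ as $d\to\infty$~\cite{MEM,TBT,AKSSV}.

\subsection*{A wall for the resonances}

Let us introduce
\begin{equation}\label{ell}
\ell_{mn}=\frac2d\Big[h_m+h_n-\min_{m\le l<n}(h_l+h_{l+1})\Big].
\end{equation}
From Eqs.~(\ref{vars}) and (\ref{link}),
\begin{equation}
\max_l|w_{mln}|\simeq\exp\Big[\frac d2(\ell_{mn}-V_{mn})\Big].
\end{equation}
Outside a layer around $\ell_{mn}=V_{mn}$, whose width vanishes as $d\to\infty$, this is either exponentially small or exponentially large.

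If all the $w$ are small, the weight reduces to Eq.~(\ref{bethe}). Suppose instead that one of them is large. By Eq.~(\ref{rec}), $C_{N1}$ is a polynomial with constant term $1$ that contains every $w$ as a linear term. It is then dominated by a nonconstant monomial. Each such monomial is odd in the link that ends last along the path, so its sign is random.

The factors $\rho(\epsilon_m)$ do not bias this sign. Indeed, each $B_m$ is either close to $1$ or exponentially large. In the second case, keeping $\epsilon_m$ finite in Eq.~(\ref{eps}) has exponentially small measure. Configurations with a large $w$ therefore cancel in Eq.~(\ref{exact}).

The loops thus act as a hard wall,
\begin{equation}\label{wall}
\ell_{mn}<V_{mn}\quad\text{for all }m<n.
\end{equation}
A path contributes only if none of its segments is short-circuited by a stronger one. The effective theory is
\begin{equation}\label{eff}
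\langle|G|\rangle\propto\sum_N\int\mathcal Dx\;e^{-\int_0^N\mathcal L\,dn}\;\Omega[V],
\end{equation}
where $\Omega[V]$ is the weight of the walks $h$ that obey Eq.~(\ref{wall}).

For a free walk $\ell_{mn}\sim\sqrt r/d$, with $r=|m-n|$, while $V_{mn}$ grows as $\ln r$. The wall is invisible for $r\ll d^2$, up to logarithms, but it is always reached at larger $r$. This explains why the Bethe-lattice critical point is unstable in every finite dimension~\cite{MF,Baroni}. The mechanism is similar to the cutoff of Brunet and Derrida for traveling fronts~\cite{BD}.

The dimension enters $\Omega$ only through this short-distance scale. So $\ln\Omega$ is of order one while the polymer action is of order $d$, and Eq.~(\ref{eff}) can be expanded in $1/d$.

\section*{A sum rule for constrained trees}

\subsection*{The tree ensemble and its scaling limit}

Equation~(\ref{ell}) is the distance in the planar tree whose contour is the walk $h$~\cite{Aldous}. A side branch corresponds to a resonance on the path, and its length to the logarithm of the inverse detuning. The appearance of such trees is known for Brownian bridges in hyperbolic space~\cite{CM}.

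To regularize, we replace $h$ by a zigzag with $k$ peaks. Up to local factors, its measure is flat in the $2k-2$ descents and ascents. These variables are related, with unit Jacobian, to the $2k-3$ edge lengths $\lambda_e$ of the tree spanned by the peaks and to the location of the lowest point. The latter is a single global variable that does not affect the bulk. We therefore take
\begin{equation}\label{Omega}
\Omega_k[V]=\sum_T\int_0^\infty\prod_{e=1}^{2k-3}d\lambda_e\prod_{m<n}\theta(V_{mn}-\ell_{mn}).
\end{equation}
The sum runs over planar trivalent trees with $k$ cyclically ordered leaves, and $\ell_{mn}$ is the distance between leaves $m$ and $n$. We will need only the density of contacts with the wall,
\begin{equation}
p_{mn}=\frac{\partial\ln\Omega_k}{\partial V_{mn}}\ge0 .
\end{equation}

At $d=\infty$ and $g_s=0$, $(x_m-x_n)^2$ is proportional to $r$ without fluctuations, so $V=\ln(r/a)$ with a constant $a$. This wall is scale invariant. Trimming a length $\frac12\ln b$ from the tip of every branch lowers the distances between surviving leaves by $\ln b$, which is compensated by $r\to r/b$. Our second assumption is that this transformation has a stable fixed point.

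\emph{(II) The constrained trees have a scaling limit, which is approached with power-law corrections. It does not depend on the cutoff, even when the cutoff varies slowly along the path.}

This is the usual universality hypothesis. A relevant perturbation of the trees would be a second relevant parameter of the Anderson transition. A marginal one would give corrections to scaling that decay ever more slowly with growing $d$, whereas transfer-matrix calculations find an irrelevant exponent of order one up to $d=6$~\cite{TBT}.

Assumption (II) fixes the form of $p_{mn}$ by a conformal argument of the type used in finite-size scaling~\cite{Cardy}. Place the leaves at points $z_m$ on a circle, with $a_m$ proportional to their local spacing, and set
\begin{equation}
V_{mn}=\ln\frac{|z_m-z_n|}{\sqrt{a_ma_n}} .
\end{equation}
This is exactly invariant under M\"obius maps $z\to f(z)$, $a\to|f'(z)|a$. The mapped system differs from the original one only by a smooth change of the cutoff. By (II), the limiting density of contacts must then be M\"obius invariant. The only such density is $\kappa\,|dz||dz'|/|z-z'|^2$, with a constant $\kappa$.

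For $k$ equally spaced leaves the chord is $c_r=(k/\pi)\sin(\pi r/k)$ and $V=\ln(c_r/a)$. Let $p_k(r)$ be the contact density on this ring, and $p(r)$ its limit on the infinite line. We use (II) in the quantitative form
\begin{align}
&p(r)=\frac\kappa{r^2}\big[1+O(r^{-\omega})\big],\label{pline}\\
&\sum_{r<k/2}\Big|p_k(r)-p(r)\frac{r^2}{c_r^2}\Big|=O(k^{-1-\omega}),\label{pring}
\end{align}
for some $\omega>0$. A term of order $1/k$ from small $r$ in Eq.~(\ref{pring}) would be the expectation value of a marginal local operator, which (II) excludes.

\subsection*{The value of $\kappa$}

We do not know how to evaluate Eq.~(\ref{Omega}), but $\kappa$ can be found without doing so. The function $\Omega_k$ is a sum of volumes of polytopes, so it is homogeneous of degree $2k-3$ in $V$. Euler's theorem gives the exact identity
\begin{equation}\label{euler}
\sum_{m<n}p_{mn}V_{mn}=2k-3 .
\end{equation}
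On a ring with odd $k$ it reads
\begin{equation}
\sum_{r<k/2}p_k(r)\ln\frac{c_r}a=2-\frac3k .
\end{equation}
Letting $k\to\infty$ gives $\sum_{r\ge1}p(r)\ln(r/a)=2$.

We subtract these two equations and multiply by $k$. The error in Eq.~(\ref{pring}) contributes $O(k^{-\omega}\ln k)$. The remaining summand for $r<k/2$ is $k\,p(r)\,O(r^2k^{-2}\ln k)$, so small $r$ and the correction in Eq.~(\ref{pline}) also drop out. Set $\vartheta=\pi r/k$ and $\Lambda=\ln(k/\pi a)$. Up to terms that vanish as $k\to\infty$,
\begin{align}
-3=\pi\kappa\lim_{\delta\to0}\Big[&\int_\delta^{\pi/2}\frac{\Lambda+\ln\sin\vartheta}{\sin^2\vartheta}\,d\vartheta\nonumber\\
&-\int_\delta^\infty\frac{\Lambda+\ln\vartheta}{\vartheta^2}\,d\vartheta\Big].
\end{align}
The two primitives are $-(\Lambda+1+\ln\sin\vartheta)\cot\vartheta-\vartheta$ and $-(\Lambda+1+\ln\vartheta)/\vartheta$. Their values at $\delta$ cancel in the limit, and the bracket equals $-\pi/2$ for any $\Lambda$. Hence
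\begin{equation}\label{kappa}
\kappa=\frac6{\pi^2}.
\end{equation}
The cutoff has disappeared. The constant is determined by the $-3$ in the number of edges of a trivalent tree.

\subsection*{An exactly solvable check}

The argument can be tested by imposing the wall only on average. Replace the step functions in Eq.~(\ref{Omega}) by $\exp(-\sum_{m<n}p_{mn}\ell_{mn})$, with $p$ prescribed. Equation~(\ref{euler}) still holds, with $\langle\ell_{mn}\rangle$ in place of $V_{mn}$. The same reasoning then predicts that a tail $p(r)\simeq\kappa/r^2$ produces
\begin{equation}\label{pred}
\langle\ell_{mn}\rangle\simeq\frac6{\pi^2\kappa}\ln r .
\end{equation}

Choose $p(1)=p(2)=0$ and $p(r)=\kappa/[r(r-1)]$ for $r\ge3$. An edge that carries $j$ consecutive leaves has weight $e^{-X_j\lambda}$, where $X_1=\kappa$ and
\begin{equation}
X_j=2\sum_rp(r)\min(r,j)=2\kappa\sum_{i=1}^{j-1}\frac1i,\quad j\ge2 .
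\end{equation}
The partition function of a branch with $j$ leaves obeys $X_jZ_j=\sum_{i=1}^{j-1}Z_iZ_{j-i}$, with $Z_1=1/\kappa$. The solution is $Z_j=\kappa^{1-2j}/j$. A branch therefore splits into $i$ and $j-i$ leaves with probability proportional to $1/[i(j-i)]$, after an exponentially distributed length of rate $X_j$.

This is the critical beta-splitting tree, with lengths divided by $2\kappa$. For the rates $\sum_{i<j}1/i$, Aldous and Pittel proved that the mean height of a uniformly chosen leaf is $(6/\pi^2)\ln j+O(1)$~\cite{AP}. Two leaves at separation $r$ join in a branch with of order $r$ leaves. Their mean distance is twice this height divided by $2\kappa$, which is exactly Eq.~(\ref{pred}).

The stability required by (II) can also be seen in this ensemble. A relative perturbation of $Z_j$ proportional to $j^\sigma$ solves the linearized recursion at large $j$ only if $\psi(\sigma)=\psi(1)$, where $\psi$ is the digamma function. The root $\sigma=1$ is a shift of $g_0$, and all other roots are negative.

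\section*{Renormalization group at order $1/d$}

\subsection*{Flow of the couplings}

We return to Eq.~(\ref{eff}) and integrate out the separations $r_0<r<br_0$, with $1\ll\ln b\ll d$. On these scales the slow part of the path has a constant velocity $v$. We write $x_{m+r}-x_m=rv+\chi$, where $\chi$ is Gaussian with variance $r/d$ per component.

The fluctuations of $V_{mn}$ are of order $d^{-1/2}$ and change $\ln\Omega$ only at order $1/d$. We may thus replace $V_{mn}$ by its mean. At large $d$ we have $(rv+\chi)^2\simeq r+r^2v^2$, and harmonicity gives $\langle Y_s(rv+\chi)\rangle=r^sY_s(v)$. To first order in $v^2$ and in the $g_s$, Eq.~(\ref{V}) becomes
\begin{equation}\label{shift}
\langle V_{m,m+r}\rangle=\ln\frac ra+r\Big[v^2+\sum_sg_sY_s(v)\Big].
\end{equation}
The wall is displaced by $2r\mathcal L(v)/d$. Stretching the path and increasing the disorder have the same effect: both weaken the competing paths.

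By Eq.~(\ref{pline}), the resulting change of $\ln\Omega$ per unit length is
\begin{equation}
\frac{2\mathcal L}d\sum_{r_0<r<br_0}r\,p(r)=\frac{2\kappa}d\,\mathcal L\,\ln b .
\end{equation}
This does not depend on the unit in which $r$ is measured. The whole Lagrangian is multiplied by a common factor, and iterating the step gives
\begin{equation}\label{flow}
\mathcal L\to b^{-\eta}\mathcal L,\qquad\eta=\frac{2\kappa}d=\frac{12}{\pi^2d}.
\end{equation}

We now rescale $n\to n/b$ and $x\to x/b^\zeta$. The term $v^2$ is unchanged if $\zeta=(1+\eta)/2$. Relative to it, $g_s$ is multiplied by $b^{(s-2)(\zeta-1)}$. In terms of the spatial scale $L\propto b^\zeta$,
\begin{equation}
\frac{d\ln g_s}{d\ln L}=-y_s,\qquad y_s=(s-2)\,\frac{1-\eta}{1+\eta},
\end{equation}
and therefore
\begin{equation}\label{ys}
y_s=(s-2)\Big(1-\frac{24}{\pi^2d}\Big)+o\!\left(\frac1d\right).
\end{equation}
This formula and the value of $\zeta$ give the following results.
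\begin{itemize}
\item For $s=0$ we have $g_0\propto W-W_c$ and $1/\nu=-y_0$. This is Eq.~(\ref{main}). Half of the correction comes from the swelling of the path, and half from the dependence of the links on $W$.
\item For $s=2$ we find $y_2=0$. This must be so, because anisotropy can be removed by rescaling the axes. It checks the term proportional to $g_s$ in Eq.~(\ref{V}), without which anisotropy would come out relevant.
\item For $s\ge4$ we obtain irrelevant exponents. The cubic anisotropy of the lattice decays with $y_4=2-48/(\pi^2d)$.
\item The paths that dominate $\langle|G|\rangle$ at criticality have fractal dimension $1/\zeta=2-24/(\pi^2d)$.
\end{itemize}

\subsection*{Terms that were left out}

In the exact Eq.~(\ref{exact}), the rest of the lattice enters through the noncritical $\Sigma_{mm}$ and through the $w$. All the long-range dependence on the shape of the path and on $g_s$ is therefore carried by the size of the links.

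We have neglected the width of the wall, the number of pairs $(m,n)$ on a given scale, and the prefactors in Eq.~(\ref{link}). Each of these changes $V$ by a relative amount that vanishes as $d\to\infty$. Since $\ln\Omega$ is already a $1/d$ correction to the action, they affect the exponents only beyond first order.

Links that lie within the width of the wall renormalize the hopping along the path, and so redefine $h$ by a sum of local terms. The reversal symmetry of Eq.~(\ref{bethe}) persists for nonuniform hopping, so no drift of $h$ is generated. Short loops and the local part of $\ln\Omega$ change only nonuniversal quantities such as $W_c$.

\section*{Comparison with numerics and earlier theories}

A linear fit to the exponents in $d=3$--$6$ gives $1/\nu\simeq2-4.75/d$, or $\nu_1\simeq1.2$ (Ref.~\cite{TBT}, as quoted in Ref.~\cite{SV}). Our values are $4.86$ and $1.216$. Since the fit uses low dimensions, an agreement this close may be partly accidental.

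Table~\ref{tab} lists individual values. Its last two columns both agree with Eq.~(\ref{main}) at order $1/d$, and their difference indicates the size of higher orders. These are not small: truncating the series for $\nu$ itself gives $0.70$ at $d=6$. The data are consistent with Eq.~(\ref{main}), but they are not yet a precision test of it.

\begin{table}[t]
\centering
\begin{tabular}{c|l|c|c|c}
$d$ & numerical $\nu$ & Ref.~\cite{AKSSV} & $\nu_a$ & $\nu_b$\\ \hline
3 & $1.57$~\cite{SO} & 1.48 & 2.64 & 1.72\\
4 & $1.156(14)$~\cite{US}, $1.11$~\cite{TBT} & 0.98 & 1.28 & 1.11\\
5 & $0.969(15)$~\cite{US}, $0.96$~\cite{TBT} & 0.84 & 0.97 & 0.91\\
6 & $0.84$~\cite{TBT} & 0.74 & 0.84 & 0.80\\
10 & $0.68(6)$~\cite{Mard} & -- & 0.66 & 0.65
\end{tabular}
\caption{Published estimates of $\nu$ compared with two forms of Eq.~(\ref{main}): $\nu_a=[2-48/(\pi^2d)]^{-1}$ and $\nu_b=\frac12+12/[\pi^2(d-2)]$. The second column contains transfer-matrix results, except for $d=10$, where an approximate decimation scheme was used.}
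\label{tab}
\end{table}

Equation~(\ref{main}) also bears on two points raised in Ref.~\cite{AKSSV}. First, the semiclassical formula is equivalent to $1/\nu=2-4/d$. It has the right limit, but it is not exact even at first order. Its success is understandable, since it has the correct pole at $d=2$ and its $1/d$ coefficient is too small only by the factor $\pi^2/12\simeq0.82$.

Second, let $\alpha_c$ be the slope of $\beta(D)=d\ln D/d\ln L^d$ at the critical point. The relation $\nu=1/(\alpha_cdD_c)$ of that work now gives
\begin{equation}
\alpha_cD_c=\frac2d-\frac{48}{\pi^2d^2}+o(d^{-2}).
\end{equation}
The first term was a hypothesis there, and the second is new. We have not determined $\alpha_c$ and $D_c$ separately, nor the rotationally invariant irrelevant exponents.

\section*{Conclusions}

We have set up an expansion of the Anderson transition around $d=\infty$ in which the loops are kept from the start. They cut off the resonances along a path at the level set by the competing paths. Under assumptions (I) and (II), this produces a fixed point with $\nu=1/2$ that differs from the Bethe-lattice one. A sum rule then fixes the first correction, $\nu_1=12/\pi^2$, together with the exponents of Eq.~(\ref{ys}).

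The ensemble (\ref{Omega}) has positive weights and no dependence on $d$. Assumption (II) and the value $\kappa=6/\pi^2$ can therefore be tested directly by Monte Carlo sampling, without simulating a high-dimensional lattice. The next order in $1/d$ will require the correlations between contacts and the profile of the wall.

\section*{Supplemental Material: derivation of Eqs.~(\ref{rec}) and (\ref{eps})}

Let $\phi^{(m)}$ be the vector supported on the sites $1,\dots,m$ such that $\phi^{(m)}_m=1$ and $(M\phi^{(m)})_i=0$ for $i<m$. It exists almost surely, because the minors $u_m$ are almost surely nonzero. Schur's formula gives $(M\phi^{(m)})_m=u_{m+1}/u_m=q_m$. Since $M$ is symmetric, $\phi^{(l)}\cdot M\phi^{(m)}=q_m\delta_{lm}$.

Define $C_{mi}$ by $\phi^{(m)}_i=C_{mi}u_i/u_m$. The inverse of the block of $M$ on the first $m-1$ sites is then
\begin{equation}\label{R}
R_{ij}=\sum_{l<m}\frac{\phi^{(l)}_i\phi^{(l)}_j}{q_l}
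=u_iu_j\sum_{l<m}\frac{C_{li}C_{lj}}{u_lu_{l+1}} .
\end{equation}
The equations that define $\phi^{(m)}$ are solved, for $i<m$, by
\begin{equation}
\phi^{(m)}_i=R_{i,m-1}+\sum_{j<m}R_{ij}\Sigma_{jm}.
\end{equation}
Multiplying by $u_m/u_i$ and using Eq.~(\ref{R}) gives Eq.~(\ref{rec}).

Row $m$ of $M\phi^{(m)}$ reads
\begin{equation}
q_m=\epsilon_m-\Sigma_{mm}-\phi^{(m)}_{m-1}-\sum_{j<m}\Sigma_{jm}\phi^{(m)}_j .
\end{equation}
This is Eq.~(\ref{eps}), because $\Sigma_{jm}u_j/u_m=w_{j,m-1,m}/q_{m-1}$. Applying Eq.~(\ref{R}) to the full matrix gives $(M^{-1})_{1N}=C_{N1}/u_{N+1}$, that is $G/A_\gamma=C_{N1}$.

Finally, a monomial of $C_{mi}$ either belongs to $C_{m-1,i}$ or is the product of one $w_{jlm}$ with links that end before $m$. By induction, every nonconstant monomial contains its last link exactly once. This is the parity property used to obtain Eq.~(\ref{wall}).

\end{document}
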